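\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[hmarginratio=1:1, totalheight=22 true cm, totalwidth=16 true cm]{geometry}

\title{Babbitt's decomposition without normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ld}{\operatorname{ld}}
\newcommand{\dd}{\operatorname{dd}}
\newcommand{\core}{\operatorname{Core}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
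\newcommand{\U}{\mathcal{U}}
\newcommand{\pis}{\pi_0^\sigma}

\begin{document}

\begin{abstract}
We extend Babbitt's decomposition theorem from Galois extensions to all finitely generated separable algebraic extensions of difference fields, and we show that it fails for inseparable extensions. The $\s$-radicial step at the top of the decomposition can be omitted if the base field is inversive, and every finitely generated Galois extension is a tower of benign extensions over its core. We also give a finitely presented counterexample to the conjecture of Toma\v{s}i\'{c} and Wibmer on the finiteness of the strong core.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Babbitt's decomposition}

Let $L|K$ be a finitely $\s$-generated extension of difference fields. Assuming that $K$ is inversive and $L|K$ is Galois, Babbitt (\cite[Theorem 2.3]{Bab}, \cite[Theorem 5.4.13]{Lev}) constructed a chain of difference fields
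\[K\subset L_0\subset L_1\subset\cdots\subset L_n\subset L\]
in which $L_0$ is the core of $L|K$, each $L_i|L_{i-1}$ is benign, and $L|L_n$ is $\s$-radicial. Toma\v{s}i\'{c} and Wibmer \cite[Theorem 2.9]{TW1} removed the assumption on $K$, with the strong core $\pis(L|K)$ as $L_0$. Later, Wibmer (\cite[Theorem A and Section 7]{W1}, see also \cite{W2}) derived the decomposition from a structure theorem for expansive endomorphisms of profinite groups. In his version the finite groups governing the benign steps are simple, and they are uniquely determined.

All of these results assume that $L|K$ is Galois, and all of them have a $\s$-radicial step at the top. We determine to what extent these two features are necessary.

\subsection*{Removing normality}

A benign extension arises by adjoining a finite Galois extension and its transforms, with no relations between them. If the finite extension is not required to be Galois, we speak of a \emph{$\s$-free} extension. Thus a separable $\s$-free extension has the form $K\{y\}/[f]$ for an ordinary polynomial $f\in K[y]$. Outside the Galois setting this change of building blocks is forced (Example \ref{ex:A4}).

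Our main result (Theorem \ref{theo:main}) is that \emph{every} finitely $\s$-generated separable algebraic extension $L|K$ has a decomposition as above, with $L_0=\pis(L|K)$ and with $\s$-free steps. For $L_n$ one can take $K\s^m(L)$, for any sufficiently large $m$. If $L|K$ is Galois, the steps are benign, so this contains the theorem of Toma\v{s}i\'{c} and Wibmer.

We also strengthen the conclusion. If $K$ is inversive, one can take $L_n=L$. If $L|K$ is Galois and $K$ is arbitrary, one can take $L_n=L$ provided that the chain starts at the core (Theorem \ref{theo:core}). For non-normal extensions of a non-inversive field the $\s$-radicial step may be unavoidable, even if $L|K$ is $\s$-separable (Example \ref{ex:form}).

The proof uses no induction on the limit degree. We construct a filtration of a Galois extension by finite subextensions whose defining property survives intersection with an arbitrary difference subfield, and we read off the decomposition from this filtration. The construction iterates an intersection that already occurs in Babbitt's argument. It is a field-theoretic relative of the chains of subgroups used for group shifts by Kitchens \cite{Kit} and by Forney and Trott \cite{FT}, and of Forney's minimal bases for polynomial modules \cite{For}.

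\subsection*{Inseparable extensions}

It is natural to ask for a decomposition of all finitely $\s$-generated algebraic extensions. We show that there is none. In every characteristic $p>0$ there is a purely inseparable extension of an inversive field that cannot be decomposed, even if arbitrary finite extensions are permitted at the bottom and at the top of the chain (Theorem \ref{theo:insep}). So, of the two conditions that make up ``Galois'', normality can be dropped and separability cannot.

\subsection*{Finiteness of the strong core}

Toma\v{s}i\'{c} and Wibmer conjectured that the strong core of a finitely $\s$-generated algebra over a difference field is finite dimensional (\cite[Conjecture 1.19]{TW1}). They proved this for Hopf algebras (\cite[Theorem 3.2]{TW1}) and for finitely $\s$-presented \'{e}tale algebras (\cite[Proposition 5.14]{TW2}). We show that it fails over every difference field, even for finitely $\s$-presented algebras (Theorem \ref{theo:conj}).

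\subsection*{Structure of the paper}

Section \ref{sec:free} introduces $\s$-free extensions and strict filtrations. The decomposition theorems are proved in Section \ref{sec:babbitt}, and Section \ref{sec:counter} contains the counterexamples. In Section \ref{sec:appl} we apply the main theorem to count embeddings, to describe separable extensions after base change, and to decompose extensions of finite transcendence degree.

\section{$\s$-free extensions and strict filtrations}\label{sec:free}

Our notation follows \cite{TW1}. A \emph{$\s$-field} is a field $K$ with an endomorphism $\s$. It is \emph{inversive} if $\s$ is surjective, and $K^*$ denotes its inversive closure. We write $K\la F\ra$ for the $\s$-field and $K\{F\}$ for the $K$-$\s$-algebra generated by $F$ over $K$, and $[F]$ for the $\s$-ideal generated by $F$. The words finite, algebraic, separable and Galois refer to the underlying field extension; Galois extensions may be infinite. For a polynomial $f$, the result of applying $\s$ to its coefficients is ${}^\s\!f$.

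Let $L|K$ be an extension of $\s$-fields. For an intermediate field $M$ we set
\[M[i]=M\s(M)\cdots\s^i(M)\quad(i\geq 0),\qquad M[-1]=K.\]
If $M|K$ is finite and $L=K\la M\ra$, the degrees $[M[i]:M[i-1]]$, $i\geq0$, do not increase with $i$. Their eventual value is the \emph{limit degree} $\ld(L|K)$, which is independent of $M$. In particular $\ld(L|K)\leq[M:K]$. The following two facts will often be used without comment.

\begin{fact}[{\cite[Section 4.3 and Theorem 4.4.1]{Lev}}]\label{fact:ld}
Let $L|K$ be finitely $\s$-generated and algebraic, and let $F$ be an intermediate $\s$-field. Then $F|K$ is finitely $\s$-generated and $\ld(L|K)=\ld(L|F)\ld(F|K)$. Moreover, $\ld(L|K)=1$ if and only if $L|K$ is finite.
\end{fact}

\begin{fact}\label{fact:disjoint}
Let $A$ and $B$ be subfields of a field, both containing $k$. If $A|k$ is Galois, then $A$ and $B$ are linearly disjoint over $A\cap B$.
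\end{fact}

The extension $L|K$ is \emph{$\s$-separable} if $\s$ maps $K$-linearly independent elements of $L$ to $K$-linearly independent elements. It is enough to test this on one basis. The property is transitive, passes to subextensions of $L|K$, and is automatic if $K$ is inversive. The extension is \emph{$\s$-radicial} if every element of $L$ is mapped into $K$ by some power of $\s$. An algebraic, finitely $\s$-generated, $\s$-radicial extension is finite.

The \emph{core} $\core(L|K)$ is the union of the intermediate $\s$-fields that are finite and separable over $K$. The \emph{strong core} $\pis(L|K)$ is the union of those among them that are $\s$-separable over $K$. Both are $\s$-fields.

\subsection{$\s$-free extensions}

\begin{defi}
An extension $L|K$ of $\s$-fields is \emph{$\s$-free on $M$} if $M$ is an intermediate field, finite over $K$, with $L=K\la M\ra$ and $\ld(L|K)=[M:K]$. It is \emph{$\s$-free} if such an $M$ exists, and \emph{benign} if $M$ can be chosen Galois over $K$. It is a \emph{$\s$-free tower} if it is obtained by finitely many successive $\s$-free extensions.
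\end{defi}

\begin{lemma}\label{lemma:free}
Let $L|K$ be $\s$-free on $M$.
\begin{enumerate}
\item $L|K$ is $\s$-separable.
\item If $M=K(a)$ and $f$ is the minimal polynomial of $a$ over $K$, then $L\simeq K\{y\}/[f]$.
\item If $K\subset M'\subset M$ is an intermediate field, then $K\la M'\ra|K$ is $\s$-free on $M'$, and $L|K\la M'\ra$ is $\s$-free on $K\la M'\ra M$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the degrees $[M[i]:M[i-1]]$ equal $d=[M:K]$, so $[M[i]:K]=d^{i+1}$. Let $B$ be a $K$-basis of $M$ containing $1$. The $d^{i+1}$ monomials $b_0\s(b_1)\cdots\s^i(b_i)$ with $b_0,\ldots,b_i\in B$ span $M[i]$, so they are a basis. As $\s$ maps this basis into the corresponding basis of $M[i+1]$, we obtain (i). For (ii), the subalgebra of $K\{y\}/[f]$ generated by $y,\ldots,\s^i(y)$ has dimension at most $d^{i+1}$ and maps onto $M[i]$, hence isomorphically. For (iii), we have
\[\ld(K\la M'\ra|K)\leq[M':K],\qquad \ld(L|K\la M'\ra)\leq[K\la M'\ra M:K\la M'\ra]\leq[M:M'].\]
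The product of the two limit degrees is $d$, so all these inequalities are equalities.
\end{proof}

\begin{lemma}\label{lemma:nocore}
If $L|K$ is a $\s$-free tower, then $K$ is the only intermediate $\s$-field that is finite over $K$.
\end{lemma}
\begin{proof}
Let $C$ be such a $\s$-field. Assume first that $L|K$ is $\s$-free on $M$, and choose $i$ with $C\subset M[i]$. The monomial basis of $M[2i+1]$ shows that $M[i]\cap K\s^{i+1}(M[i])=K$. Thus $\s^{i+1}(C)\subset K$, and $C=K$ by $\s$-separability. For a tower $K=L_0\subset\cdots\subset L_n=L$, if $C\subset L_j$ with $j\geq1$, then the first case applied to $CL_{j-1}$ gives $C\subset L_{j-1}$.
\end{proof}

\subsection{Strict filtrations}

\begin{defi}\label{defi:strict}
A \emph{strict filtration} of an extension $L|K$ of $\s$-fields is a chain $P_0\subset P_1\subset\cdots$ of finite field extensions of $K$ with union $L$ such that
\begin{enumerate}
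\item $\s(P_0)\subset P_0$, and $\s(P_j)\subset P_{j+1}$ for all $j$;
\item for $j\geq1$, elements of $P_j$ that are linearly independent over $P_{j-1}$ are mapped by $\s$ to elements that are linearly independent over $P_j$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:tower}
Let $(P_j)$ be a strict filtration of $L|K$ and set $L_j=K\la P_j\ra$. Then $L_0=P_0$, and $L_j|L_{j-1}$ is $\s$-free on $L_{j-1}P_j$ for every $j\geq1$. If $L|K$ is finitely $\s$-generated, then $L_n=L$ for some $n$.
\end{prop}
\begin{proof}
Set $e_0=1$ and $e_j=[P_j:P_{j-1}]$ for $j\geq1$. We claim that
\begin{equation}\label{eq:degree}
[P_j[i]:P_j[i-1]]=e_j\qquad(j\geq0,\ i\geq1).
\end{equation}
This is clear for $j=0$. Let $j\geq1$ and let $B$ be a basis of $P_j$ over $P_{j-1}$. Applying condition (ii) $i$ times, we see that $\s^i(B)\subset P_{j+i}$ is linearly independent over $P_{j+i-1}$, hence over its subfield $P_j[i-1]$. On the other hand, $\s^i(B)$ spans $\s^i(P_j)$ over $\s^i(P_{j-1})$, and $\s^i(P_{j-1})\subset\s^{i-1}(P_j)\subset P_j[i-1]$. So $\s^i(B)$ is a basis of $P_j[i]$ over $P_j[i-1]$, which proves (\ref{eq:degree}).

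It follows that $\ld(L_j|K)=e_j$, and so $\ld(L_j|L_{j-1})=e_j/e_{j-1}$. The field $P_{j-1}[1]$ lies in both $P_j$ and $L_{j-1}$, and by (\ref{eq:degree}) it has degree $e_{j-1}$ over $P_{j-1}$. Therefore
\[\frac{e_j}{e_{j-1}}=\ld(L_j|L_{j-1})\leq[L_{j-1}P_j:L_{j-1}]\leq[P_j:P_{j-1}[1]]=\frac{e_j}{e_{j-1}},\]
and $L_j|L_{j-1}$ is $\s$-free on $L_{j-1}P_j$. Finally, a finite set of $\s$-generators of $L$ lies in some $P_n$.
\end{proof}

The next observation is what allows us to leave the class of Galois extensions.

\begin{prop}\label{prop:restrict}
Let $(P_j)$ be a strict filtration of $N|K$ in which every $P_j$ is Galois over $K$, and let $L$ be any intermediate $\s$-field. Then $(L\cap P_j)$ is a strict filtration of $L|K$.
\end{prop}
\begin{proof}
Set $Q_j=L\cap P_j$. Only condition (ii) needs an argument. Since $P_{j-1}|K$ is Galois and $P_{j-1}\cap Q_j=Q_{j-1}$, the fields $P_{j-1}$ and $Q_j$ are linearly disjoint over $Q_{j-1}$. So elements of $Q_j$ that are linearly independent over $Q_{j-1}$ remain so over $P_{j-1}$. Their images under $\s$ are then linearly independent over $P_j$, and in particular over $Q_j$.
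\end{proof}

\section{Babbitt's decomposition}\label{sec:babbitt}

Let $N|K$ be a Galois extension of $\s$-fields. If $P\subset N$ is the splitting field of a polynomial $f\in K[y]$, then $K\s(P)$ is the splitting field of ${}^\s\!f$. Hence, if an intermediate field $P$ is Galois over $K$, so are $K\s^i(P)$, $P[i]$ and $K\la P\ra$. For any intermediate field $B$, the set $\s^{-1}(B)=\{a\in N\mid \s(a)\in B\}$ is again an intermediate field.

\begin{lemma}\label{lemma:preimage}
Let $A$ and $B$ be intermediate fields of $N|K$, with $A|K$ Galois.
\begin{enumerate}
\item Elements of $A$ that are linearly independent over $A\cap\s^{-1}(B)$ are mapped by $\s$ to elements that are linearly independent over $B$.
\item If $N|K$ is $\s$-separable, then $\s^{-1}(A)|K$ is Galois.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The extension $\s(A)|\s(K)$ is Galois. So $\s(A)$ and $B$ are linearly disjoint over $\s(A)\cap B=\s(A\cap\s^{-1}(B))$.

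(ii) Let $a\in\s^{-1}(A)$ have minimal polynomial $f$ over $K$. By $\s$-separability, $\s(a)$ has the same degree over $K$ as $a$, so its minimal polynomial is ${}^\s\!f$. Thus ${}^\s\!f$ splits in $A$. If $b\in N$ is a root of $f$, then $\s(b)$ is a root of ${}^\s\!f$, and so $b\in\s^{-1}(A)$.
\end{proof}

\begin{prop}\label{prop:exists}
A finitely $\s$-generated, $\s$-separable Galois extension $N|K$ has a strict filtration by Galois extensions of $K$.
\end{prop}
\begin{proof}
For a finite Galois extension $P$ of $K$ inside $N$, set $P'=P\cap\s^{-1}(P)$. By Lemma \ref{lemma:preimage}, the field $P'$ is Galois over $K$, and $\s$ maps a basis of $P$ over $P'$ to a basis of $P\s(P)$ over $P$. In particular,
\begin{equation}\label{eq:prime}
[P:P']=[P\s(P):P].
\end{equation}

Let $d=\ld(N|K)$ and choose a finite Galois extension $M$ of $K$ with $N=K\la M\ra$. After replacing $M$ by $M[i]$ for a large $i$, we have $[M[j+1]:M[j]]=d$ for all $j\geq0$. We define an increasing chain $(P_j)_{j\in\Z}$ of finite Galois extensions of $K$ by
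\[P_j=M[j]\quad\text{for }j\geq0,\qquad P_{j-1}=P_j'\quad\text{for }j\leq0.\]
For $j\geq1$ we have $P_{j-1}\subset P_j'$, and (\ref{eq:prime}) gives
\[[P_j:P_j']=[P_{j+1}:P_j]=d=[P_j:P_{j-1}].\]
Hence $P_{j-1}=P_j'$ holds for \emph{all} $j\in\Z$. Consequently $\s(P_{j-1})\subset P_j$, and condition (ii) of Definition \ref{defi:strict} is satisfied, for all $j\in\Z$. Since $M|K$ is finite, there is an $r\geq0$ with $P_{-r-1}=P_{-r}$, and then $\s(P_{-r})\subset P_{-r}$. Thus $(P_{j-r})_{j\geq0}$ is a strict filtration.
\end{proof}

\begin{lemma}\label{lemma:eventually}
If $N|K$ is a finitely $\s$-generated Galois extension, then $K\s^m(N)$ is $\s$-separable over $K$ for all sufficiently large $m$.
\end{lemma}
\begin{proof}
Let $K'$ be the $\s$-field of all $a\in N$ that are mapped into $K$ by some power of $\s$. It is finitely $\s$-generated over $K$, so $\s^m(K')\subset K$ for all large $m$. As $\s^{-1}(K')=K'$, Lemma \ref{lemma:preimage} (i) with $A=N$ and $B=K'$ shows that $N|K'$ is $\s$-separable.

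Let $(b_\lambda)$ be a basis of $N$ over $K'$, and let $m$ be such that $\s^m(K')\subset K$. Then $(\s^m(b_\lambda))$ spans $K\s^m(N)$ over $K$. Both $(\s^m(b_\lambda))$ and $(\s^{m+1}(b_\lambda))$ are linearly independent over $K'$, hence over $K$. So $\s$ maps a $K$-basis of $K\s^m(N)$ to a linearly independent family.
\end{proof}

We can now prove the main theorem.

\begin{theo}\label{theo:main}
Let $K$ be a $\s$-field and let $L|K$ be a finitely $\s$-generated, separable algebraic extension of $\s$-fields. For every sufficiently large $m$ there is a chain of $\s$-fields
\[K\subset L_0\subset L_1\subset\cdots\subset L_n=K\s^m(L)\subset L\]
such that $L_0=\pis(L|K)$ is finite over $K$ and $L_i|L_{i-1}$ is $\s$-free for $i=1,\ldots,n$. In particular, $L|L_n$ is $\s$-radicial. Moreover:
\begin{enumerate}
\item One can take $m=0$, that is, $L_n=L$, if $K$ is inversive. More generally, one can do so whenever $L$ is contained in a $\s$-separable Galois extension of the $\s$-field $K$.
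\item If $L|K$ is Galois, the chain can be chosen such that every $L_i|K$ is Galois and every $L_i|L_{i-1}$ is benign. This includes the case $m=0$ in {\upshape(i)}.
\end{enumerate}
\end{theo}
\begin{proof}
Extend $\s$ to a separable closure of $L$ (\cite[Remark 1.13]{TW1}). In it, choose a finite Galois extension $M$ of $K$ that contains a finite set of $\s$-generators of $L$. Then $N=K\la M\ra$ is Galois over $K$ and contains $L$. Let $m$ be such that $K\s^m(N)$ is $\s$-separable over $K$. By Lemma \ref{lemma:eventually}, all large $m$ qualify. If $K$ is inversive, so does $m=0$. In the more general situation of (i), we choose $M$ inside the given $\s$-separable Galois extension, and again $m=0$ qualifies.

The extension $K\s^m(N)|K$ is Galois and finitely $\s$-generated. By Proposition \ref{prop:exists} it has a strict filtration $(P_j)$ by Galois extensions of $K$. By Proposition \ref{prop:restrict}, the fields $Q_j=K\s^m(L)\cap P_j$ form a strict filtration of $K\s^m(L)|K$. Set $L_j=K\la Q_j\ra$. By Proposition \ref{prop:tower}, each $L_j|L_{j-1}$ is $\s$-free on $L_{j-1}Q_j$, and $L_n=K\s^m(L)$ for some $n$.

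The $\s$-field $L_0=Q_0$ is finite, separable and $\s$-separable over $K$, so $L_0\subset\pis(L|K)$. Conversely, let $S\subset L$ be a finite $\s$-separable extension of the $\s$-field $K$. Comparing dimensions gives $S=K\s(S)$, and so $S=K\s^m(S)\subset L_n$. Lemma \ref{lemma:nocore}, applied to $SL_0$ in the tower $L_n|L_0$, yields $S\subset L_0$. Hence $L_0=\pis(L|K)$.

If $L|K$ is Galois, so are $K\s^m(L)|K$ and all $Q_j|K$. Then $L_j|K$ and $L_{j-1}Q_j|L_{j-1}$ are Galois, which proves (ii).
\end{proof}

For Galois extensions, the core absorbs the $\s$-radicial step over an arbitrary base field.

\begin{theo}\label{theo:core}
Let $L|K$ be a finitely $\s$-generated Galois extension of $\s$-fields. Then there is a chain of $\s$-fields
\[\core(L|K)=L_0\subset L_1\subset\cdots\subset L_n=L\]
such that $L_i|L_{i-1}$ is benign for $i=1,\ldots,n$.
\end{theo}
\begin{proof}
By Fact \ref{fact:ld}, the field $C=\core(L|K)$ is finitely $\s$-generated over $K$, hence finite. So $C$ has no proper finite $\s$-field extension inside $L$. In particular $\pis(L|C)=C$. If $a\in L$ and $\s(a)\in C$, then $C(a)$ is a $\s$-field, and so $a\in C$. By Lemma \ref{lemma:preimage} (i) with $A=L$ and $B=C$, the Galois extension $L|C$ is $\s$-separable. Now apply Theorem \ref{theo:main} to $L|C$ with $m=0$.
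\end{proof}

\begin{rem}
By Lemma \ref{lemma:free} {\upshape(iii)}, the chain of Theorem \ref{theo:main} can be refined so that each step is $\s$-free on a finite extension without proper intermediate fields. Similarly, the chain of Theorem \ref{theo:core} can be refined so that each step is benign on a finite Galois extension with simple group, as in \cite{W1}.
\end{rem}

\section{Counterexamples}\label{sec:counter}

\subsection{Separable extensions}

The first example shows that in Theorem \ref{theo:main} one cannot ask for benign steps, nor for uniqueness in the sense of Jordan--H\"{o}lder.

\begin{ex}\label{ex:A4}
Let $N=\Q(x_{j,i}\mid 1\leq j\leq4,\ i\in\N)$ with $\s(x_{j,i})=x_{j,i+1}$. The group $G=A_4^\N$ acts on $N$, with the $i$-th factor permuting $x_{1,i},\ldots,x_{4,i}$. The fixed field $K$ is a $\s$-field, and $N|K$ is benign with Galois group $G$. The $\s$-field $L=K\la x_{1,0}\ra$ has limit degree $4$ and trivial core over $K$. It is the fixed field of $C_3^\N$, whose conjugates generate a dense subgroup of $G$. So $L$ contains no Galois extension of $K$ other than $K$, and in particular no non-trivial benign extension.

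By Lemma \ref{lemma:free} (iii), the chains $A_4\supset C_3\supset1$ and $A_4\supset C_2\times C_2\supset C_2\supset1$ present $N|K$ as $\s$-free towers with limit degrees $(4,3)$ and $(3,2,2)$. Neither tower can be refined, since $L$ contains no quadratic extension of $K$.
\end{ex}

If $m=0$ is possible in Theorem \ref{theo:main}, then $L|K$ is $\s$-separable, by Lemma \ref{lemma:free} (i). For Galois extensions the theorem gives the converse. In general the converse is false.

\begin{ex}\label{ex:form}
Let $K'=\Q(u,v)$ with $\s(u)=uv$ and $\s(v)=u+v$, and let $K=\s(K')$ be the subfield of symmetric functions. The polynomials $u_i=\s^i(u)$ and $v_i=\s^i(v)$ satisfy $u_{i+1}=u_iv_i$ and $v_{i+1}=u_i+v_i$. By induction, $u_i=uv_0\cdots v_{i-1}$ is coprime to $v_i$. So $u,v_0,v_1,\ldots$ are pairwise coprime. Each of them vanishes to order exactly one at the origin, so none is a constant times a square. It follows that $u_0,u_1,\ldots$ are multiplicatively independent modulo squares in $K'$. Thus
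\[N=K'(s_0,s_1,\ldots),\qquad s_i^2=u_i,\quad \s(s_i)=s_{i+1},\]
is a benign extension of $K'$ of limit degree $2$.

Let $h$ be the involution of $N$ that exchanges $u$ and $v$, sends $s_0$ to $s_1/s_0$, and fixes $s_i$ for $i\geq1$. Its fixed field $L$ contains $\s(N)$, so it is a $\s$-field, and $N=L\otimes_KK'$. The extension $L|K$ is finitely $\s$-generated of limit degree $2$. It is $\s$-separable, since this property can be tested after extending the base $\s$-field (\cite[Corollary 1.5]{TW1}). By Lemma \ref{lemma:nocore} its core lies in $K'\cap L=K$.

Suppose that $L|K$ is a $\s$-free tower. Then $L=K\la c\ra$ with $c^2\in K$, and $N=K'\la c\ra$. By Kummer theory, the group $\{z\in N^\times\mid z^2\in K'\}/K'^\times$ is a free $\F_2[\s]$-module of rank one on the class of $s_0$, and it is also generated by the class of $c$. Hence $c\in K's_0$. But then $h(c)\in K's_0s_1$, which contradicts $h(c)=c$.
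\end{ex}

\subsection{Inseparable extensions}

The following weak form of the decomposition holds for all algebraic extensions.

\begin{cor}\label{cor:weak}
Every finitely $\s$-generated algebraic extension $L|K$ is obtained by finitely many successive extensions, each of which is finite or $\s$-free.
\end{cor}
\begin{proof}
The separable closure of $K$ in $L$ is a $\s$-field, finitely $\s$-generated over $K$, and Theorem \ref{theo:main} applies to it. In characteristic $p$, one reaches $L$ from there by finitely many steps $F\la a\ra|F$ with $a^p\in F$. Such a step has limit degree $1$ or $p$, so it is finite or $\s$-free on $F(a)$.
\end{proof}

In general, however, the finite steps cannot be moved to the ends of the chain. The obstruction is a non-integrable differential form, of the kind that prevents the linearization of discrete-time control systems \cite{AKM}.

\begin{theo}\label{theo:insep}
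For every prime $p$ there exist an inversive $\s$-field $K$ of characteristic $p$ and a finitely $\s$-generated, purely inseparable extension $L|K$ that has no chain of $\s$-fields
\[K\subset L_0\subset L_1\subset\cdots\subset L_n\subset L\]
with $L_0|K$ and $L|L_n$ finite and all $L_i|L_{i-1}$ $\s$-free.
\end{theo}
\begin{proof}
Let $E$ be the field of rational functions over $\F_p$ in the variables $b$ and $a_i,v_i,x_i,y_i$ $(i\in\Z)$. Let $\s$ be the automorphism of $E$ that raises all indices by one and satisfies
\[\s(b)=b+a_0a_1.\]
Write $b_i=\s^i(b)$ and consider the inversive $\s$-subfields
\[K=E^p(v_i,\ x_i-a_i,\ y_i-v_ib_i\mid i\in\Z),\qquad C=E^p(x_i,y_i\mid i\in\Z).\]
The elements $b,a_i$ are a $p$-basis of $E|K$, and the elements $b,a_i,v_i$ are a $p$-basis of $E|C$. Extend $\s$ to $E^{1/p}$ and set
\[L=K\big\la x_0^{1/p},\,y_0^{1/p}\big\ra.\]
Then $L|K$ is purely inseparable, and it is infinite since $a_i\in L$ for $i\geq0$. Note that $L^p\subset C\subset E$.

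The space of differentials $\Omega=\Omega_{E|K}$ has the $E$-basis $db,da_i$ $(i\in\Z)$. It is a left module over the skew Laurent polynomial ring $\Lambda=E[\s,\s^{-1}]$ via $\s(f\,dg)=\s(f)\,d\s(g)$. In $\Omega$ we have $dx_i=da_i$ and $dy_i=v_i\,db_i$.

\medskip

Step 1: \emph{Neither $E|K$ nor $E|C$ contains a non-trivial finite extension of $\s$-fields. Moreover, there is no $z\in E$ with $\Omega=\Lambda\,dz$.}

The form $\omega=db-a_{-1}\,da_0$ satisfies $\s(\omega)-\omega=(a_1+a_{-1})\,da_0$, so it generates $\Omega$. Proper quotients of the module $\Lambda$ are finite dimensional over $E$, and $\Omega$ is not. So $\Omega$ is free on $\omega$. In the same way, $\Omega_{E|C}$ is free on $\omega$ and $dv_0$. If $z\in E$ lies in a finite $\s$-field extension of $K$, then $dz$ is a torsion element of $\Omega$. Hence $dz=0$ and $z\in KE^p=K$. The same argument applies to $C$.

The units of $\Lambda$ are the elements $e\s^j$ with $e\in E^\times$. So if $dz$ generates $\Omega$, then after replacing $z$ by some $\s^{-j}(z)$ we have $dz=e\omega$ with $e\neq0$. This gives $0=dz\wedge d(dz)=e^2\,\omega\wedge d\omega$, whereas $\omega\wedge d\omega=-db\wedge da_{-1}\wedge da_0\neq0$.

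\medskip

Step 2: \emph{If $z\in L$ and $z^p\in K$, then $z\in E$.}

Write $z^p\in C$ as a polynomial over $E^p$ in the $x_i$ and $y_i$, of degree less than $p$ in each variable. Let $\alpha_i,\beta_i\in C$ be its partial derivatives with respect to $x_i$ and $y_i$. Since $z^p\in K$, we have in $\Omega$
\[0=\sum_i\alpha_i\,da_i+\sum_i\beta_iv_i\,db_i.\]
The coefficient of $db$ is $\sum\beta_iv_i$, and the $v_i$ are linearly independent over $C$. So all $\beta_i$ vanish, and then so do all $\alpha_i$. Thus $z^p\in E^p$.

\medskip

From now on suppose that a chain as in the statement exists.

\medskip

Step 3: \emph{There is a $z\in E$ with $L_n^p\subset K\la z\ra$.}

The $\s$-field $\{z\in L_0\mid z^p\in K\}$ is finite over $K$ and lies in $E$ by Step 2. By Step 1 it equals $K$, and so $L_0=K$. As $L|K$ is infinite, some $\s$-free step is non-trivial. Omitting trivial steps and using Lemma \ref{lemma:free} (iii), we may assume that $L_1=K\la z\ra$ with $z^p\in K$ and $\ld(L_1|K)=p$. By Step 2, $z\in E$.

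The field $E$ is the increasing union of the $\s$-fields $K\la a_{-r},b_{-r}\ra=K(b,a_i\mid i\geq-r)$, $r\geq0$, each of which has limit degree $p$ over $K$. Those that contain $L_1$ are therefore finite over $L_1$. So $L_1\la z'\ra|L_1$ is finite for every $z'\in E$. Lemma \ref{lemma:nocore}, applied to the tower $L_n|L_1$, gives $L_n\cap E=L_1$. Hence $L_n^p\subset L_1$.

\medskip

Step 4: \emph{For this $z$, the module $Q=\Omega/\Lambda\,dz$ is zero.}

Let $W\subset Q$ be the $C$-span of the classes of the $dg$ with $g\in L^p$. By Step 3, the class of $dg$ vanishes for $g\in L_n^p$. Since $L^p$ is finite over $L_n^p\subset C$, the space $W$ is finite dimensional over $C$. It is stable under $\s$. As $\s$ is injective on $Q$ and $C$ is inversive, $\s$ is bijective on $W$.

Let $U$ be the kernel of the natural map $W\otimes_CE\to Q$. It is an $E$-subspace stable under the bijection $\s\otimes\s$, and so it is mapped onto itself. Let $F$ be the smallest intermediate field of $E|C$ over which $U$ is defined. It is generated over $C$ by the entries of a basis of $U$ in reduced echelon form with respect to a basis of $W$, so $F|C$ is finite. By minimality $\s(F)=F$, and so $F=C$ by Step 1. Thus $U$ is spanned by $U\cap W=0$, that is, $U=0$.

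Let $s,s'\in W$ be the classes of $dx_0=da_0$ and $dy_0=v_0\,db$. Differentiating $b_1-b=a_0a_1$ gives a relation in $Q$, which by the above holds already in $W\otimes_CE$:
\[\s(s')\otimes v_1^{-1}-s'\otimes v_0^{-1}-s\otimes a_1-\s(s)\otimes a_0=0.\]
The elements $v_1^{-1},v_0^{-1},a_1,a_0$ are linearly independent over $C$, since up to factors from $E^p$ they are distinct monomials in a $p$-basis. Hence $s=s'=0$. As $s$ and $s'$ generate the $\Lambda$-module $Q$, we find $Q=0$.

\medskip

Step 4 contradicts Step 1, so the chain does not exist.
\end{proof}

\subsection{The strong core of a finitely $\s$-presented algebra}

For an algebra $R$ over a $\s$-field $k$, equipped with a compatible endomorphism, the strong core $\pis(R|k)$ is the union of all $k$-$\s$-subalgebras that are \'{e}tale (in particular finite dimensional) and $\s$-separable. By \cite[Lemma 1.12]{TW1} it contains every idempotent that is fixed by some $\s^m$, $m\geq1$. Conjecture 1.19 of \cite{TW1} asserts that $\pis(R|k)$ is finite dimensional if $R$ is finitely $\s$-generated.

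Under the correspondence with subshifts established in \cite{TW2}, an \'{e}tale counterexample comes from a subshift that maps onto arbitrarily long cycles. Such subshifts are classical, for instance those of Toeplitz type \cite{JK}, but they are not of finite type. The point of the following construction is that finitely many equations suffice.

\begin{theo}\label{theo:conj}
Let $k$ be any $\s$-field. The finitely $\s$-presented $k$-$\s$-algebra
\[R=k\{t,x,u\}\big/\big[\s(t)-t,\ \s(x)-tx,\ (x-1)(1-u(x-1))\big]\]
has an infinite dimensional strong core. So does a subalgebra of $R$ that is $\s$-generated by a single idempotent.
\end{theo}
\begin{proof}
Let $e=1-u(x-1)\in R$. From $e(x-1)=0$ we see that $e$ is idempotent and that $1-e$ and $x-1$ generate the same ideal. Consequently $1-\s^m(e)$ and $t^mx-1$ generate the same ideal. For $m\geq1$ consider the idempotent $f_m=e\,\s^m(e)$. We have equalities of ideals
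\[(1-f_m)=(x-1,\ t^mx-1)=(x-1,\ t^m-1),\]
and therefore
\[(1-\s^m(f_m))=(t^mx-1,\ t^m-1)=(x-1,\ t^m-1).\]
An ideal has at most one idempotent generator. So $\s^m(f_m)=f_m$, and $f_m\in\pis(k\{e\}|k)\subset\pis(R|k)$.

As a $k$-algebra, $R$ is generated by $t$, $x$ and $u_i=\s^i(u)$ $(i\geq0)$, subject only to the relations $(t^ix-1)(1-u_i(t^ix-1))=0$. Let $\ell$ be a prime different from the characteristic of $k$, and let $\zeta\in\overline{k}$ be a primitive $\ell$-th root of unity. There is a morphism of $k$-algebras $R\to\overline{k}$ with $t\mapsto\zeta$ and $x\mapsto1$ that sends $u_i$ to $(\zeta^i-1)^{-1}$ if $\ell\nmid i$, and to $0$ otherwise. It maps $f_m$ to $1$ if $\ell\mid m$ and to $0$ otherwise. Hence the $f_\ell$, for these infinitely many primes $\ell$, are linearly independent over $k$.
\end{proof}

Since $k\{e\}$ is a union of \'{e}tale algebras, neither ``finitely $\s$-presented'' nor ``\'{e}tale'' can be removed from \cite[Proposition 5.14]{TW2}.

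\section{Applications}\label{sec:appl}

\subsection{Counting embeddings}

By \cite[Theorem 3.6]{TW1}, the compatibility of two extensions depends only on their strong cores. For separable algebraic extensions we obtain a quantitative statement of this kind.

\begin{cor}
Let $L|K$ be finitely $\s$-generated and separable algebraic, and let $\U$ be a separably closed $\s$-field extension of $K$. Then every $K$-embedding of $\s$-fields $\pis(L|K)\to\U$ has exactly $\ld(L|K)$ extensions to an embedding of $\s$-fields $L\to\U$.
\end{cor}
\begin{proof}
Take a chain as in Theorem \ref{theo:main}. By the primitive element theorem and Lemma \ref{lemma:free} (ii), we have $L_i\simeq L_{i-1}\{y\}/[f_i]$ for a separable polynomial $f_i$ of degree $d_i=\ld(L_i|L_{i-1})$. The extensions to $L_i$ of an embedding of $L_{i-1}$ correspond to the $d_i$ roots in $\U$ of the image of $f_i$. Since $L_0|K$ and $L|L_n$ are finite, $d_1\cdots d_n=\ld(L|K)$. Finally, an embedding $\varphi\colon L_n\to\U$ has a unique extension $L\to\U^*$, namely $\s^{-m}\varphi\s^m$. Its image is separable algebraic over $K$, so it lies in $\U$.
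\end{proof}

\subsection{Base change and full shifts}

For a $\s$-field $\U$ and $d\geq1$, let $\U_d$ be the $\U$-$\s$-algebra of locally constant functions $g\colon\{1,\ldots,d\}^\N\to\U$, with $\s(g)(j_0,j_1,\ldots)=\s(g(j_1,j_2,\ldots))$. It is the tensor product of the successive transforms of $\U^d$. Thus morphisms of $\U$-$\s$-algebras from $\U_d$ correspond to morphisms of $\U$-algebras from $\U^d$. Note that $\U_d\otimes_\U\U_{d'}\simeq\U_{dd'}$.

\begin{cor}\label{cor:shift}
Let $L|K$ be finitely $\s$-generated, separable algebraic and $\s$-separable, of limit degree $d$. Let $\U$ be an inversive, separably closed $\s$-field extension of $K$. Then there is an isomorphism of $\U$-$\s$-algebras
\[L\otimes_K\U\simeq\big(\pis(L|K)\otimes_K\U\big)\otimes_\U\U_d.\]
\end{cor}
\begin{proof}
By \cite[Proposition 1.2]{TW1}, $L$ is linearly disjoint from $K^*$ over $K$. So $L\otimes_KK^*$ is a $\s$-field of limit degree $d$ over $K^*$. Its strong core is $\pis(L|K)\otimes_KK^*$, because strong cores commute with extension of the base $\s$-field (\cite[Lemma 1.24]{TW1}). We may therefore assume that $K$ is inversive.

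Take a chain as in Theorem \ref{theo:main} with $L_n=L$, let $f_i$ and $d_i$ be as in the previous proof, and set $A_i=L_i\otimes_K\U$. Then $A_i\simeq A_{i-1}\{y\}/[f_i]$. The coefficients of $f_i$ lie in a finite extension $F\subset L_{i-1}$ of $K$. The ring $F\otimes_K\U$ is a finite product of copies of $\U$, and over each factor $f_i$ splits into distinct linear factors. Hence $A_{i-1}[y]/(f_i)\simeq A_{i-1}^{d_i}$ as $A_{i-1}$-algebras. It follows that $A_i$ and $A_{i-1}\otimes_\U\U_{d_i}$ represent the same functor on $A_{i-1}$-$\s$-algebras, so they are isomorphic. As $d_1\cdots d_n=d$, the claim follows.
\end{proof}

In the language of \cite{TW2}, the subshift attached to $L|K$ is conjugate to the product of a permutation of a finite set with the full one-sided shift on $d$ letters. For group shifts, which correspond to Galois extensions, results of this type are due to Kitchens \cite{Kit} in the two-sided case and to Wibmer \cite[Theorem 5.2]{W1} in the one-sided case. Two-sided shifts with a transitive action of a group shift are studied in \cite{SMT}.

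\subsection{Extensions of finite transcendence degree}

Let $K$ be inversive and let $L|K$ be finitely $\s$-generated of finite transcendence degree. Write $L=K\la a\ra$ for a finite tuple $a$ with $\s(a)$ algebraic over $K(a)$. Chatzidakis and Hrushovski introduced the \emph{distant degree}
\[\dd(L|K)=\lim_{i\to\infty}[K(a,\s^i(a)):K(a)]^{1/i}.\]
They proved that it is the minimum of $\ld(F|K)$, as $F$ runs through the intermediate $\s$-fields over which $L$ is algebraic (\cite[Theorems 1.8 and 1.9, Proposition 1.10 (1)]{CH}). Here the limit degree is defined as before, using any finite set of $\s$-generators, and it equals $1$ exactly when $F|K$ is finitely generated as a field extension. Their theorem does not assert that $L|F$ is normal, but Theorem \ref{theo:main} does not require this.

\begin{cor}
Let $K$ be an inversive $\s$-field of characteristic zero, and let $L|K$ be finitely $\s$-generated of finite transcendence degree. Then there is a chain of $\s$-fields
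\[K\subset L_0\subset L_1\subset\cdots\subset L_n\subset L\]
such that $\ld(L_0|K)=\dd(L|K)$, each $L_i|L_{i-1}$ is $\s$-free, and $L|L_n$ is finite and $\s$-radicial. A chain with the last two properties and with $L_0$ finitely generated as a field over $K$ exists if and only if $\dd(L|K)=1$.
\end{cor}
\begin{proof}
Choose $F$ realizing the minimum and apply Theorem \ref{theo:main} to $L|F$. Since $L_0=\pis(L|F)$ is finite over $F$, we have $\ld(L_0|K)=\ld(F|K)=\dd(L|K)$. In any chain with the last two properties, $L|L_0$ is algebraic, and so $\ld(L_0|K)\geq\dd(L|K)$. This gives the final assertion.
\end{proof}

\end{document}
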